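\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{\mathrm{P}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\upset}{\mathcal{E}_{\mathrm{upset}}}
\newcommand{\notallone}{\mathcal{E}_{\mbox{\scriptsize\rm not-all-one}}}

\title{One Construction Yields Resistance to All\\ Standard Types of Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
An election system resists a type of control if the chair can sometimes change the outcome by that means, but deciding whether the chair can reach a given goal is $\np$-hard. Hemaspaandra, Hemaspaandra, and Rothe~\cite{HHR09} proved that some system with a polynomial-time winner problem resists all twenty standard types of control. They hybridize three systems, import seventeen resistances from earlier papers, and establish the remaining three by new reductions.

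We give a short, direct proof. It uses one rule and one construction from exact cover, and it needs neither hybridization nor any earlier result about elections. Unlike the hybrid, our rule ignores the candidates' names.
\end{abstract}

\section{Introduction}\label{s:intro}

Whoever organizes an election has ways of affecting it without casting a vote. This person, the chair, may admit or exclude candidates, admit or exclude voters, or split either group for a preliminary round. Bartholdi, Tovey, and Trick~\cite{BTT92} suggested that computational hardness might protect against such \emph{control}. They studied a chair who wants a given candidate to win, and Hemaspaandra, Hemaspaandra, and Rothe~\cite{HHR07} later studied a chair who wants a given candidate not to win. Ten kinds of action and these two goals make up the twenty standard control types.

Can one system make all twenty hard while keeping its winners easy to compute? The main theorem of Hemaspaandra, Hemaspaandra, and Rothe's paper on hybrid elections~\cite{HHR09} says that it can. Their system reads the candidates' names modulo three in order to choose among plurality, Condorcet, and an artificial rule, $\notallone$. They show that such a hybrid inherits the resistances of its constituents, and they give three reductions for $\notallone$. For the other seventeen types they rely on the analyses of plurality and Condorcet in~\cite{BTT92,HHR07}. So most of a complete proof lies in those two papers.

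We prove the same theorem (Theorem~\ref{t:main}) from the $\np$-completeness of a standard version of exact cover alone. The idea is to have two special candidates, $p$ and $q$, whom all voters rank first and last, respectively. Our rule elects $p$ unless the middle portions of the votes display an exact cover, in which case it elects $q$. If there is no cover, the chair can neither stop $p$ nor elect $q$. If there is one, every kind of action lets the chair elect $q$. The constructive and destructive cases thus share one argument. There are never two winners, so tie-handling plays no role. What remains is one argument for voters and one for candidates.

The closest earlier work is~\cite{HHR09} itself. From its rule $\notallone$ we borrow the idea of unseating the favorite when every other candidate has exactly one point, together with votes that list a three-element set right after the favorite. Steering first-place counts by choosing which candidates run goes back to the reductions for plurality in~\cite{BTT92,HHR07}. Rules built to check certificates also appear, for a different purpose, in the work of Hemaspaandra, Hemaspaandra, and Menton~\cite{HHM}. Among natural systems, Copeland voting resists all constructive types~\cite{FHHR09}, and fallback voting~\cite{EFRS} and normalized range voting~\cite{Menton} resist all but two of the standard types. Such results offer other constituents for a hybrid, but they too rest on many separate reductions. We know of no earlier proof of the theorem that avoids hybridization. The general inheritance results of~\cite{HHR09} are of independent interest, and we neither use nor reprove them.

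Section~\ref{s:defs} fixes the model and defines our rule. Section~\ref{s:res} proves the theorem and then notes two extensions.

\section{Elections, Our Rule, and Control: Definitions and Discussion}\label{s:defs}

\subsection{Elections}

Our model is that of~\cite{HHR09}. An election $(C,V)$ consists of a finite candidate set $C$ and a list $V$ of votes, each a strict linear order on $C$. For $C'\subseteq C$, we write $(C',V)$ for the election with all votes restricted to $C'$. An election system maps each election to a set of winners, which may be empty. A system is \emph{candidate-anonymous} if every one-to-one renaming of the candidates merely renames the winners, and it is \emph{voter-anonymous} if the order of the list $V$ is irrelevant.

\subsection{Our Election System: Definition and Discussion}

An election has a \emph{common first choice} if it has at least one voter and some candidate is first in every vote. A \emph{common last choice} is defined likewise.

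\begin{definition}\label{d:rule}
An election is an \emph{upset} if it has at least three candidates, it has a common first choice and a common last choice, and, once these two candidates are struck from the votes, the following holds for some $(t,s)\in\{(1,3),(3,1),(3,2)\}$:
\begin{quote}
Every remaining candidate is among the top $t$ in exactly $s$ votes.
\end{quote}
The system $\upset$ works as follows.
\begin{enumerate}
\item In an upset, the common last choice is the only winner.
\item In any other election with a common first choice, that candidate is the only winner.
\item In all remaining elections, nobody wins.
\end{enumerate}
\end{definition}

(If fewer than $t$ candidates remain, all of them count as being among the top $t$.) Plainly, $\upset$ is candidate-anonymous, voter-anonymous, and computable in polynomial time. The pair $(1,3)$ will recognize an exact cover made of candidates, the pair $(3,1)$ one made of voters, and the pair $(3,2)$ the complement of one made of voters.

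Like the hybrid of~\cite{HHR09}, this system is artificial, can reject a unanimous favorite, and can have no winner. The last feature is only a convenience, and Corollary~\ref{c:voiced} removes it.

\subsection{Types of Constructive and Destructive Control}

Every control problem has the following form.
\begin{description}
\item[Given:] An election $(C,V)$, a distinguished candidate $c\in C$, and any further data that the type of action requires.
\item[Question (constructive):] Does some allowed action make $c$ the unique winner?
\item[Question (destructive):] Does some allowed action leave $c$ not the unique winner?
\end{description}
The types of action are these.
\begin{description}
\item[Adding candidates.] The votes also rank a given set of spoiler candidates, any subset of which may be added to $C$.
\item[Deleting candidates.] Given a positive $k<\|C\|$, at most $k$ candidates may be deleted. In the destructive case, $c$ may not be deleted.
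\item[Partition of candidates.] $C$ is split into $C_1$ and $C_2$. The finalists are the survivors of $(C_1,V)$ and all members of $C_2$.
\item[Run-off partition of candidates.] $C$ is split into $C_1$ and $C_2$. The finalists are the survivors of $(C_1,V)$ and of $(C_2,V)$.
\item[Adding voters.] Given a list $W$ of unregistered voters and a positive $k\le\|W\|$, at most $k$ of them may be added to $V$.
\item[Deleting voters.] Given a positive $k\le\|V\|$, at most $k$ voters may be deleted.
\item[Partition of voters.] $V$ is split into $V_1$ and $V_2$. The finalists are the survivors of $(C,V_1)$ and of $(C,V_2)$.
\end{description}
In the three partition types, the outcome is that of an election among the finalists with all of $V$ voting. Each of these types comes in two models. Under TP (ties promote) all winners of a subelection survive, and under TE (ties eliminate) only a unique winner does. This gives ten types of action and twenty control types. For $\upset$, the models TE and TP coincide.

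\subsection{Susceptibility and Resistance}

A system is \emph{susceptible} to a control type if, on some instance, the chair's goal fails in the original election but is reached by an allowed action. It is \emph{resistant} to the type if it is susceptible and the control problem is $\np$-hard under polynomial-time many-one reductions.

\section{Resistance to All Twenty Types}\label{s:res}

\subsection{The Construction}

The one result we cite is Gonzalez's theorem~\cite{Gon85} that the following problem is $\np$-complete.

\subsubsection*{Restricted Exact Cover by Three-Sets (RX3C)}
\begin{description}
\item[Given:] A nonempty finite set $B$ and a family of three-element subsets of $B$ such that each element of $B$ lies in exactly three of them.
\item[Question:] Is there a subfamily in which each element of $B$ occurs exactly once?
\end{description}

The incidence graph of an instance is bipartite and 3-regular. Call its sides $X$ and $Y$, let $n=\|X\|=\|Y\|$, and write $N(v)$ for the set of neighbors of $v$. By taking two disjoint copies of the instance, we may assume $n>3$. Call a subset of one side \emph{exact} if every vertex of the other side has exactly one neighbor in it. An exact set has size $n/3$. We are free to put the three-element sets on either side, so it is $\np$-hard to decide whether $X$ has an exact subset, and also $\np$-hard to decide whether $Y$ has one.

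From such a graph we build, in polynomial time, an election $(C,X)$. Fix a linear order on $Y$, and let $C=\{p,q\}\cup Y$, where $p$ and $q$ are new. Each $x\in X$ is a voter with the vote
\[
p \;>\; N(x) \;>\; Y-N(x) \;>\; q,
\]
where each of the two middle blocks is listed from its least member to its greatest.

\begin{lemma}\label{l:upsets}
\begin{enumerate}
\item\label{l:voters} For nonempty $S\subseteq X$, the election $(C,S)$ is an upset if and only if $S$ or $X-S$ is exact.
\item\label{l:yes} If $T\subseteq Y$ is exact, then $(\{p,q\}\cup T,X)$ is an upset and $(Y-T,X)$ has no common first choice.
\item\label{l:no} If $C'\subseteq C$ and $(C',X)$ is an upset, then the set $M$ left after striking its common first and last choices is an exact subset of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{l:voters}. Striking $p$ and $q$ leaves $Y$. The pair $(1,3)$ would require $3n$ voters, so it does not apply. A candidate $y\in Y$ is among the top three in exactly $\|N(y)\cap S\|$ votes. This number is always $1$ if and only if $S$ is exact, and it is always $2$ if and only if $X-S$ is exact.

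\ref{l:yes}. In $(T,X)$ each voter ranks its one neighbor in $T$ first, so each member of $T$ is first in exactly three votes. In $(Y-T,X)$ each voter again ranks a neighbor first, so no candidate is first in more than $3<n$ votes.

\ref{l:no}. Each of $p$ and $q$ is struck if present, so $M\subseteq Y$. In $(M,X)$ every candidate is among the top three in the votes of its three neighbors, which rules out $(3,1)$ and $(3,2)$. So every candidate is first in exactly three votes, and $n=3\|M\|$. The least member of $M$ is ranked first by its three neighbors, and also by any voter who has no neighbor in $M$. Hence every voter has a neighbor in $M$. Only $3\|M\|=n$ edges leave $M$, so every voter has exactly one.
\end{proof}

\subsection{Resistance}

\begin{theorem}\label{t:main}
There is an election system with a polynomial-time winner problem that is resistant to all twenty standard types of control. In particular, the candidate-anonymous and voter-anonymous system $\upset$ is such a system, and its twenty control problems are $\np$-complete.
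\end{theorem}

\begin{proof}
Each problem is in $\np$: guess an action and evaluate the outcome. For hardness we use the election $(C,X)$, with distinguished candidate $q$ in the constructive cases and $p$ in the destructive cases. For adding voters, one voter $x_0$ is registered and the others are not. For adding and deleting voters, $k=n-1$. For adding candidates, $p$ and $q$ are the initial candidates and $Y$ is the spoiler set. For deleting candidates, $k=n$.

\begin{claim}\label{cl:voters}
In each of the eight voter-control instances, the chair can succeed if and only if $X$ has an exact subset.
\end{claim}

Suppose $S\subseteq X$ is exact. By Lemma~\ref{l:upsets}.\ref{l:voters}, $q$ wins both $(C,S)$ and $(C,X-S)$. The chair can add voters to obtain whichever of $S$ and $X-S$ contains $x_0$, can delete $X-S$, or can use the partition $(S,X-S)$, which makes $q$ the only finalist. In each case $q$ is the unique winner, which meets both goals.

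Suppose $X$ has no exact subset. By Lemma~\ref{l:upsets}.\ref{l:voters}, $p$ wins $(C,S)$ for every nonempty $S\subseteq X$. Adding or deleting voters leaves a nonempty set of voters. In a partition, $p$ wins each nonempty part and an empty part has no winner, so $p$ is the only finalist. Thus $p$ is always the unique winner, and neither goal can be met. This proves Claim~\ref{cl:voters}.

\begin{claim}\label{cl:cands}
In each of the twelve candidate-control instances, the chair can succeed if and only if $Y$ has an exact subset.
\end{claim}

Suppose $T\subseteq Y$ is exact, and let $C^*=\{p,q\}\cup T$. By Lemma~\ref{l:upsets}.\ref{l:yes}, $q$ wins $(C^*,X)$ and nobody wins $(Y-T,X)$. The chair can add $T$, can delete $Y-T$, or can use the partition $C_1=Y-T$, $C_2=C^*$. The set of finalists is then $C^*$ without a run-off and $\{q\}$ with one. In each case $q$ is the unique winner, which meets both goals.

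Suppose $Y$ has no exact subset. By Lemma~\ref{l:upsets}.\ref{l:no}, no election $(C',X)$ is an upset, so $p$ wins every such election in which it runs. Thus $p$ is the unique winner after any addition, any partition, and any deletion that spares $p$. Only the constructive chair may delete $p$. But at least two candidates then remain, so $q$ is not a common first choice and does not win. Neither goal can be met. This proves Claim~\ref{cl:cands}.

The two claims give $\np$-hardness in all twenty cases. For susceptibility, take any yes-instance of RX3C. Before the chair acts, the election is $(C,X)$, $(C,\{x_0\})$, or $(\{p,q\},X)$. The first two are not upsets, by Lemma~\ref{l:upsets}.\ref{l:voters}, since neither $n$ nor $1$ equals $n/3$ or $2n/3$. The third has too few candidates to be one. So the actions above change the unique winner from $p$ to $q$.
\end{proof}

\subsection{Two Extensions}

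Later work also counts adding candidates subject to a given bound $k$. It further considers each of the resulting 22 types with ``a winner'' in place of ``the unique winner,'' for a total of 44 types~\cite{CCHNTW}.

\begin{corollary}
$\upset$ is resistant to all 44 of these types.
\end{corollary}

\begin{proof}
For bounded addition of candidates, take $k=n$. The two winner models agree because $\upset$ never has more than one winner.
\end{proof}

It is remarked in~\cite{HHR09} that, by using Llull elections as a constituent, one can obtain the theorem for a \emph{voiced} system, one that has a winner whenever it has a candidate. Our proof gives this as well.

\begin{corollary}\label{c:voiced}
Change Case~3 of Definition~\ref{d:rule} so that all candidates win. The resulting system is voiced, candidate-anonymous, voter-anonymous, polynomial-time computable, and resistant to all twenty standard types of control.
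\end{corollary}

\begin{proof}
Only resistance needs an argument. Case~3 affected the proof of Theorem~\ref{t:main} in three places.

First, in a no-instance, an empty part of a voter partition now produces a tie among all candidates. Under TE nothing changes. Under TP the final election is $(C,X)$, whose unique winner is $p$.

Second, in a no-instance, $q$ may be a winner after $p$ is deleted. It then ties with at least one other candidate, so it is still not the unique winner.

Third, in a yes-instance, the $2n/3\ge 2$ candidates of $(Y-T,X)$ now tie. Under TE nothing changes. Under TP, use instead $C_1=\{p\}\cup(Y-T)$ and $C_2=\{q\}\cup T$. By Lemma~\ref{l:upsets}.\ref{l:no}, $(C_1,X)$ is not an upset, since striking two candidates leaves $2n/3-1>n/3$ of them. So $p$ is its only survivor. In $(C_2,X)$ each voter ranks a neighbor first, so there is no common first choice and all candidates tie. With or without a run-off, the set of finalists is therefore $C^*$, and $q$ is the unique winner.
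\end{proof}

\section{Conclusions}

Resistance to every standard type of control follows from one construction, and it does not require a system that looks at candidate names. Our rule was designed for its proof and is not meant for use, and its hardness is of the worst-case kind. As far as we know, the question raised in~\cite{HHR09} of whether a natural system has all twenty resistances remains open.

\end{document}
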